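# A short proof of Heckenberger's theorem on rank two Nichols algebras of diagonal type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heckenberger described 22 families of finite-dimensional rank two Nichols algebras by binary trees, which give a PBW basis and explicit defining relations. We prove this theorem directly from the definition of a Nichols algebra. The root vectors and the relations satisfy a slope condition on the coproduct, and a dimension count then forces the relations to hold. The proof uses no Lyndon words, no general PBW theorem and no bilinear form.

## 1. The theorem

### Nichols algebras

Let $k$ be a field and let $q_{ij}\in k^\times$ for $i,j\in\{1,2\}$. Grade $F=k\langle x_1,x_2\rangle$ by $\deg x_1=(1,0)$ and $\deg x_2=(0,1)$. Let $\chi$ be the bicharacter of $\mathbb Z^2$ with $\chi(\deg x_i,\deg x_j)=q_{ij}$. Inside $\chi$, a homogeneous element stands for its degree. Put
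$$[u,v]=uv-\chi(u,v)vu,\qquad (j)_q=1+q+\dots+q^{j-1},\qquad (j)^!_q=(1)_q\cdots(j)_q .$$

The Nichols algebra $B$ with braiding matrix $(q_{ij})$ is the quotient of $F$ by a graded ideal lying in total degrees $\ge2$. It is characterized by two properties (see [AS, §2]).

* **(N1)** There is an algebra map $\Delta:B\to B\otimes B$ with $\Delta x_i=x_i\otimes1+1\otimes x_i$, where $(u\otimes v)(u'\otimes v')=\chi(v,u')\,uu'\otimes vv'$.
* **(N2)** Let $x_i\otimes\partial_{x_i}u$ be the component of $\Delta u$ in $kx_i\otimes B$. Then $\ker\partial_{x_1}\cap\ker\partial_{x_2}=k$.

We use nothing else about Nichols algebras.

### Trees

Let $T$ be a finite full binary tree: each node is a *leaf*, or an *inner node* with two children. Give each node a pair $(c^L,c^R)$ of vectors, and call the node $c=c^L+c^R$. The top node has the pair $((0,1),(1,0))$. The left and right children of $c$ have the pairs $(c^L,c)$ and $(c,c^R)$.

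Put $\langle u,v\rangle=u_2v_1-u_1v_2$. For nonzero $u,v\in\mathbb N_0^2$ write $u<v$ if $\langle u,v\rangle>0$, that is, if $u_1/u_2<v_1/v_2$. By induction $\langle c^L,c^R\rangle=1$. So the nodes are distinct primitive vectors, ordered from left to right.

The *roots* $\beta_1<\dots<\beta_n$ are $(0,1)$, the inner nodes, and $(1,0)$. The pairs of the leaves are exactly the $(\beta_i,\beta_{i+1})$. Indeed, this holds for the one-node tree and persists when a leaf is given two children.

Put $\beta_0=-\beta_n$ and $\beta_{n+1}=-\beta_1$. Then $\langle\beta_i,\beta_{i+1}\rangle=1$ for $0\le i\le n$, so there are integers $m_i$ with
$$\beta_{i-1}+\beta_{i+1}=m_i\beta_i\qquad(1\le i\le n).\tag{1}$$

Set $x_{(1,0)}=x_1$ and $x_{(0,1)}=x_2$. For a node $c$ define
$$x_c=[x_{c^R},x_{c^L}],\qquad \lambda(c)=\lambda(\text{parent of }c)+\chi(c^L,c^R)^{-1}-\chi(c^R,c^L).$$
Here the top node is given an auxiliary parent $*$ with $\lambda(*)=0$. For any vector $c$, let $q_c=\chi(c,c)$ and let $N_c$ be its multiplicative order.

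When a node $c$ is fixed, we write
$$b_\ell=c^R+\ell c\qquad(\ell\ge0).$$
If $c$ is inner, its right child is $b_1$, whose left child is $b_2$, and so on down to a leaf. The node $b_\ell$ has the pair $(c,b_{\ell-1})$ for $\ell\ge1$. These are all the nodes $b$ with $b^L=c$.

### Statement

For $q$ of finite order $N\ge2$ and $r\in k^\times$, put
$$\gamma_j(q,r)=(j)_q(1-q^{j-1}r),\qquad m(q,r)=\min\{m\ge0:\gamma_{m+1}(q,r)=0\}.$$
Thus $m(q,r)=m$ if and only if
$$\bigl(0\le m<N\text{ and }q^mr=1\bigr)\quad\text{or}\quad\bigl(m=N-1\text{ and }r^N\ne1\bigr).\tag{2}$$
Put $s_i=q_{\beta_i}$ and $r_i=\chi(\beta_i,\beta_{i-1})^{-1}\chi(\beta_{i-1},\beta_i)^{-1}$. Our only hypothesis is:

> **(C)** For $1\le i\le n$, the scalar $s_i$ is a root of unity different from $1$, and $m(s_i,r_i)=m_i$.

**Theorem 1.** *Assume* (C).

**(a)** *The monomials $x_{\beta_1}^{j_1}\cdots x_{\beta_n}^{j_n}$ with $0\le j_i<N_{\beta_i}$ form a basis of $B$.*

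**(b)** *The kernel of $F\to B$ is generated by the following elements:*

* (R1) $x_c$, *for each leaf $c$;*
* (R2) $x_c^{N_c}$, *for each root $c$;*
* (R3) $\displaystyle[x_{b_\ell},x_{c^L}]-\frac{\lambda(b_1)\cdots\lambda(b_\ell)}{(\ell+1)^!_{q_c^{-1}}}\,x_c^{\ell+1}$, *for each inner node $c$ and each $\ell\ge1$ such that $b_\ell$ is inner.*

**Theorem 2** (Heckenberger [H1]). *Let $\operatorname{char}k=0$, and let $(q_{ij})$ satisfy one of the conditions* (T1)–(T22) *of* [H1], *reproduced in Section 7. Then* (a) *and* (b) *hold for the tree of the same name. In particular, $B$ is finite-dimensional.*

This is the full main theorem of [H1]. In the notation used there, the roots form $\bar N_2(T)$, the leaves form $N_0(T)$, and
$$x_c=\tau_0(c),\qquad q_c^{-1}=p_c,\qquad \ell=\ell^R(b_\ell),\qquad \lambda(b_1)\cdots\lambda(b_\ell)=\mu(b_\ell).$$
Part (a) says that $B$ is "of type $T$", and (R1)–(R3) are exactly the relations listed there.

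## 2. Earlier proofs and what is new

The proof in [H1] starts from Kharchenko's PBW theorem [K] and the combinatorics of Lyndon words. It then proves eight assertions by simultaneous induction, with long computations of pairings. It also needs a bound on the branch lengths of $T$ and the vanishing of further scalars $\nu(b)$, both checked case by case.

The best later route I know is through the Weyl groupoid. Heckenberger's reflections [H2, H3], combined with Kharchenko's theorem, give the degrees and heights of PBW generators. Cuntz and Heckenberger [CH] describe the rank two root systems by Farey-type sequences. Angiono [A1, A2] gives presentations for all finite root systems of diagonal type, in every rank. His proof builds on [K], [H2], convex orders, and the results on coideal subalgebras in [HS]. To recover Theorem 2 this way, one must still match the root vectors and evaluate the coefficients in (R3).

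What is new here is the proof. It replaces that machinery by two short arguments.

1. **The basis and the validity of the relations (Section 5).** One coproduct formula places every root vector and every relation in a slope subalgebra. Ordered products of slope subalgebras embed in $B$. Once $\dim B$ is known, these subalgebras have room only for powers of root vectors. The same formula gives the coefficient in (R3).
2. **The sufficiency of the relations (Section 6).** This follows from one factorization of subalgebras, applied at each inner node.

The branch-length bound and the scalars $\nu(b)$ are no longer needed. The only case work left is arithmetic of exponents, recorded in full in Section 7.

Several ideas are borrowed, although everything used is proved below. The trees and the scalars $\lambda$ come from [H1], as does a version of formula (7). Section 4 is a reduced form of the reflection of [H2] and the half-turn argument of [H3]. It compares only Hilbert series, and so needs neither a smash product nor a PBW theorem. Slope subalgebras and their ordered products are a Harder–Narasimhan idea, used for shuffle algebras by Neguţ [N]. Related subalgebras of Nichols algebras occur in [AAH]. Section 6 is in the spirit of Lazard elimination.

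Sections 3–6 prove Theorem 1, and assume (C) throughout.

## 3. The scalars $\lambda$

**Lemma 3.** *If $c$ is an inner node, then $\lambda(c)\ne0$. In* (R3) *we have $\ell+1<N_c$, so the denominator is nonzero.*

*Proof.* Let $c=\beta_i$ with $1\le i<n$. Put $w_j=jc-\beta_{i-1}$, so that $w_{m_i}=\beta_{i+1}$. Let $t_0,t_1,\dots$ be the path from the leaf $\beta_{i-1}+c$ (from $*$ if $i=1$) to the leaf $c+\beta_{i+1}$.

For $i>1$, the path climbs through nodes with pairs
$$(-w_0,c),\ \dots,\ (-w_{p-1},c)=(c^L,c)$$
to $t_p=c$. Since $w_p=c^R$, it then descends through nodes with pairs $(c,w_p),\dots,(c,w_{m_i})$. Here $1\le p\le m_i$. For $i=1$ there is only the descent, with $p=0$. In both cases the path ends at $t_{m_i+1}$.

For a step in either direction, the definition of $\lambda$ gives
$$\lambda(t_{j+1})-\lambda(t_j)=\chi(c,w_j)^{-1}-\chi(w_j,c).$$
Summing two geometric progressions, we get
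$$\lambda(t_j)-\lambda(t_0)=\chi(c,w_0)^{-1}s_i^{1-j}\,\gamma_j(s_i,r_i).$$
By (C), this is zero for $j=m_i+1$ and nonzero for $1\le j\le m_i$. By induction on $i$, therefore, $\lambda$ vanishes on all leaves. Hence $\lambda(c)=\lambda(t_p)\ne0$ for $i>1$.

Finally, if $b_\ell=t_{p+\ell}$ is inner, then $\ell+1\le p+\ell\le m_i<N_c$. ∎

## 4. The dimension

For a basis $(a,b)$ of $\mathbb Z^2$, let $B_\chi(a,b)$ be the Nichols algebra with generators of degrees $a,b$ and braiding given by $\chi$. For a connected graded algebra $C$ with degrees in $\mathbb N_0a+\mathbb N_0b$, let
$$H_C=\sum_u(\dim C_u)z^u\in\mathbb Q[[z^a,z^b]].$$
We regard $\log H_C=-\sum_{j\ge1}(1-H_C)^j/j$ as a formal sum of the $z^u$ with $u\in\mathbb Z^2\setminus\{0\}$. It does not depend on the cone chosen to contain the degrees. Put
$$h_a=\sum_{0\le j<N_a}z^{ja},\qquad \bar\chi(u,v)=\chi(v,u)^{-1}.$$

**Lemma 4.** *Suppose $q=\chi(a,a)$ has finite order $N\ge2$. Put $r=\chi(a,b)\chi(b,a)$, $m=m(q,r)$ and $b'=b+ma$. Then $C=B_\chi(a,b)$ and $C'=B_{\bar\chi}(-a,b')$ satisfy*
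$$\log H_C-\log h_a=\log H_{C'}-\log h_{-a}.$$

*Proof.* **Step 1: splitting off one generator.** Let $x,y$ be the generators of $C$. For $\xi\in\{x,y\}$, let $d_\xi(u)\otimes\xi$ be the component of $\Delta u$ in $C\otimes k\xi$. By (N1),
$$\partial_\xi(uv)=\partial_\xi(u)v+\chi(u,\xi)\,u\,\partial_\xi(v),\qquad d_\xi(uv)=\chi(\xi,v)\,d_\xi(u)v+u\,d_\xi(v).\tag{3}$$
Put $E=[x,\cdot\,]$ and $y_j=E^jy$. The rules (3) give
$$\partial_xEu=\bigl(1-\chi(a,u)\chi(u,a)\bigr)u+qE\partial_xu,\qquad \partial_yEu=\chi(a,b)E\partial_yu,$$
$$d_\xi Eu=x\,d_\xi(u)-\chi(a,u)\chi(\xi,a)\,d_\xi(u)x.$$
With $\pi_j=\prod_{0\le i<j}(1-q^ir)$, induction on $j$ yields
$$\partial_xy_j=\gamma_j(q,r)\,y_{j-1},\qquad \partial_yy_j=\delta_{j0},\qquad d_xy_j=0,\qquad d_yy_j=\pi_jx^j.\tag{4}$$
By (N2), $y_{m+1}=0$. Also $x^N=0$, since $\partial_xx^N=(N)_qx^{N-1}=0$.

The subalgebra $K$ generated by $y_0,\dots,y_m$ is stable under $E$. So for homogeneous $v\in K$,
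$$x^jv\in\chi(ja,v)\,vx^j+\sum_{i<j}Kx^i.\tag{5}$$
Hence $1,x,\dots,x^{N-1}$ span $C$ as a left $K$-module. They form a basis, because $d_x(vx^j)=(j)_q\,vx^{j-1}$ for $v\in K$. Thus $H_C=H_Kh_a$.

The parameters of $C'$ are $q'=q^{-1}$ and $r'=q^{2m}r$, and (2) shows that $m(q',r')=m$. So likewise $H_{C'}=H_{K'}h_{-a}$, where $K'$ is generated by $y'_0,\dots,y'_m$. Moreover, the construction that takes $C$ to $C'$ takes $C'$ back to $C$. By this symmetry, it suffices to find a graded surjection $K\to K'$.

**Step 2: the surjection.** By (3)–(5), $d_y(K)\subseteq\sum_{j\le m}Kx^j$. Let $D_0(u)\in K$ be the coefficient of $x^m$ in $d_y(u)$. The same formulas give
$$D_0(uv)=\chi(b',v)D_0(u)v+uD_0(v),\qquad D_0(y_j)=\pi_m\delta_{jm},\qquad \pi_m\ne0.$$
Put $D(u)=\pi_m^{-1}\chi(b',b'-\deg u)D_0(u)$. On $K$ we now have
$$\begin{aligned}E(uv)&=E(u)v+\bar\chi(u,-a)\,uE(v),&\qquad Ey_j&=y_{j+1},\\ D(uv)&=D(u)v+\bar\chi(u,b')\,uD(v),& Dy_j&=\delta_{jm}.\end{aligned}$$
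By (3) and (4), the operators $\partial_{x'},\partial_{y'}$ obey exactly these rules on $K'$, with respect to the generators
$$\tilde y_j=y'_{m-j}\Big/\prod_{i=1}^{m-j}\gamma_i(q',r')\qquad(0\le j\le m),\qquad\tilde y_{m+1}=0.$$
Note that $\deg\tilde y_j=\deg y_j$.

Consider the values $f(\tilde y_0,\dots,\tilde y_m)$ of all noncommutative polynomials $f$ with $f(y_0,\dots,y_m)=0$. They form a graded subspace of $C'$ with no component of degree zero. Since the rules agree, this subspace is stable under $\partial_{x'}$ and $\partial_{y'}$. A nonzero homogeneous element in it of least total degree in $x',y'$ would contradict (N2). So the subspace is zero, and $y_j\mapsto\tilde y_j$ defines the surjection. ∎

**Corollary 5.** $\dim B=\prod_{i=1}^nN_{\beta_i}$.

*Proof.* For $1\le i\le n+1$ let $C_i=B_{\chi_i}(\beta_i,-\beta_{i-1})$, where $\chi_i=\chi$ for odd $i$ and $\chi_i=\bar\chi$ for even $i$. Then $C_1=B$.

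For $i\le n$, the parameters of $C_i$ are $(s_i,r_i)$ or $(s_i^{-1},r_i^{-1})$. By (C) and (2), both give $m=m_i$. So by (1), Lemma 4 takes $C_i$ to $C_{i+1}$. Adding the $n$ identities gives
$$\log H_B-\sum_{i=1}^n\log h_{\beta_i}=\log H_{C_{n+1}}-\sum_{i=1}^n\log h_{-\beta_i}.$$
The generators of $C_{n+1}$ have degrees $(0,-1)$ and $(-1,0)$. Thus the left side is supported in $\mathbb N_0^2\setminus\{0\}$ and the right side in its negative. Both sides vanish, so $H_B=\prod_ih_{\beta_i}$. ∎

## 5. The basis and the validity of the relations

Let $\Delta_uw$ be the component of $\Delta w$ in $B_u\otimes B$, and call $u$ its *left degree*. For a primitive vector $c\in\mathbb N_0^2$, call $\langle c,u\rangle$ its *$c$-level*. Levels add under multiplication, so
$$S_c=\bigoplus_{j\ge0}\{w\in B_{jc}:\ \Delta w\text{ has no component of negative $c$-level}\}$$
is a subalgebra of $B$, the *slope subalgebra* of $c$. Comparing slopes gives:
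$$\text{if }c<c'\text{ and }w\in S_{c'},\text{ then }\Delta w=1\otimes w+(\text{terms of $c$-level}\ge1).\tag{6}$$

**Lemma 6.** *For primitive $c_1<\dots<c_s$, multiplication $S_{c_1}\otimes\dots\otimes S_{c_s}\to B$ is injective.*

*Proof.* Put $c=c_1$ and $W=S_{c_2}\cdots S_{c_s}$. By induction it suffices to treat $S_c\otimes W\to B$. The conclusion of (6) holds for all $w\in W$. So for $v\in S_c$ of degree $jc$,
$$\Delta_{Jc}(vw)=\Delta_{Jc}(v)\,(1\otimes w)=\begin{cases}v\otimes w&\text{if }j=J,\\0&\text{if }j<J.\end{cases}$$
Given a nonzero tensor in $S_c\otimes W$, let $Jc$ be its largest left degree. Applying $\Delta_{Jc}$ to its image recovers its component of that left degree. Hence the image is nonzero. ∎

**Lemma 7.** *Let $c$ be a node with pair $(a,b)$. Put $U_\ell=[x_{b_\ell},x_a]$ for $\ell=0$ and for those $\ell\ge1$ for which $b_\ell$ is a node. Then $U_\ell\in S_c$; in particular $x_c=U_0\in S_c$. Moreover*
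$$\Delta_b\,x_c=\chi(a,b)\lambda(c)\,x_b\otimes x_a,\tag{7}$$
$$\Delta_{\ell c}\,U_\ell=q_c^\ell\,\lambda(b_\ell)\,U_{\ell-1}\otimes x_c\qquad(\ell\ge1).\tag{8}$$

*Proof.* Levels are $c$-levels, so $a$ has level $-1$ and each $b_\ell$ has level $1$. Brackets in $B\otimes B$ use the sum of the degrees of the two factors. Direct expansion gives
$$[f\otimes g,h\otimes1]=\chi(g,h)\,[f,h]\otimes g,\qquad[1\otimes f,g\otimes h]=\chi(f,g)\,g\otimes[f,h].\tag{9}$$

**Membership in $S_c$.** Suppose that $x_a\in S_a$ and $x_{b_\ell}\in S_{b_\ell}$. We claim that
$$\Delta x_{b_\ell}=1\otimes x_{b_\ell}+P,\qquad\Delta x_a=x_a\otimes1+1\otimes x_a+Q,$$
where all terms of $P$ and $Q$ have level $\ge1$. For $P$ this is (6).

For $Q$, let $u\ne0,a$ be a left degree occurring in $\Delta x_a$. Then $\langle a-u,a\rangle=\langle a,u\rangle\ge0$ and $a<c$, so $a-u<c$. Thus $a-u$ has level $\le-1$, and $u$ has level $\ge0$. Level $0$ is impossible, since $c$ is primitive and $u$ has smaller total degree. This proves the claim.

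By (9), $[1\otimes x_{b_\ell},x_a\otimes1]=0$. Therefore
$$\Delta U_\ell=1\otimes U_\ell+[P,x_a\otimes1]+[P,1\otimes x_a]+[1\otimes x_{b_\ell},Q]+[P,Q].\tag{10}$$
The five summands have levels $0,\ \ge0,\ \ge1,\ \ge1,\ \ge2$. So $U_\ell\in S_c$.

The generators $x_1,x_2$ lie in their slope subalgebras. The case $\ell=0$ thus shows, by induction down the tree, that $x_c\in S_c$ for all nodes. So our supposition always holds, and with it (10).

**Formula (7).** Take $\ell=0$ and left degree $b$ in (10):
$$\Delta_bx_c=[\Delta_{b-a}x_b,\,x_a\otimes1]+\bigl(1-\chi(a,b)\chi(b,a)\bigr)x_b\otimes x_a+[1\otimes x_b,\,\Delta_bx_a].$$
We use induction down the tree, together with (9).

* If $c$ is the top node, both outer terms vanish for degree reasons.
* If $c$ is a left child, its parent is $b$, with pair $(a,b-a)$. The last term vanishes, and the first is $\chi(a,b-a)\chi(a,a)\lambda(b)\,x_b\otimes x_a$.
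* If $c$ is a right child, its parent is $a$, with pair $(a-b,b)$. The first term vanishes, and the last is $\chi(a-b,b)\chi(b,b)\lambda(a)\,x_b\otimes x_a$.

In each case the outer terms contribute $\chi(a,b)\lambda(\text{parent of }c)\,x_b\otimes x_a$. The definition of $\lambda(c)$ now gives (7).

**Formula (8).** The left degree $\ell c$ is nonzero and has level $0$, so only the second summand of (10) contributes. We have $\ell c-a=b_{\ell-1}$, and the node $b_\ell$ has the pair $(c,b_{\ell-1})$. By (7) and (9),
$$\Delta_{\ell c}U_\ell=\chi(c,b_{\ell-1})\lambda(b_\ell)\,[x_{b_{\ell-1}}\otimes x_c,\,x_a\otimes1]=\chi(c,b_{\ell-1}+a)\lambda(b_\ell)\,U_{\ell-1}\otimes x_c .$$
This is (8), since $b_{\ell-1}+a=\ell c$. ∎

**Proof of Theorem 1(a).** By (7), Lemma 3 and induction down the tree, $x_c\ne0$ for every root $c$. The coproduct $\Delta x_c$ has no part of negative $c$-level, and its part of level $0$ is $x_c\otimes1+1\otimes x_c$. Hence
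$$\Delta_{jc}\,x_c^{j+1}=(j+1)_{q_c}\,x_c^j\otimes x_c.\tag{11}$$
So the powers $x_c^j$ with $j<N_c$ are nonzero elements of $S_c$ of distinct degrees. By Lemma 6 the monomials in (a) are linearly independent. By Corollary 5 they form a basis. ∎

**The relations hold in $B$.** For a root $c$, the algebra $S_c$ is spanned by the $x_c^j$ with $j<N_c$. For every other primitive $c$ we have $S_c=k$. Otherwise Lemma 6 would give more than $\dim B$ independent elements.

By Lemma 7, it follows that (R1) and (R2) vanish in $B$. It also follows that in (R3) we have $U_\ell=\kappa_\ell x_c^{\ell+1}$ for scalars $\kappa_\ell$, with $\kappa_0=1$. Here $x_c^\ell\ne0$ by Lemma 3, so comparing (8) and (11) gives
$$(\ell+1)_{q_c}\,\kappa_\ell=q_c^\ell\,\lambda(b_\ell)\,\kappa_{\ell-1}.$$
Thus $\kappa_\ell=\lambda(b_\ell)\kappa_{\ell-1}/(\ell+1)_{q_c^{-1}}$, which yields the coefficient in (R3). ∎

## 6. The relations suffice

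Let $A$ be the quotient of $F$ by (R1)–(R3). We have just shown that $A$ surjects onto $B$. Let $A(u,v)\subseteq A$ be the subalgebra generated by $x_u$ and $x_v$.

**Lemma 8.** *If $c$ is an inner node with pair $(a,b)$, then $A(a,b)=A(a,c)\,A(c,b)$.*

*Proof.* Let $M\subseteq A(c,b)$ be the subalgebra generated by $x_{b_0}=x_b$ and the $x_{b_\ell}$ with $\ell\ge1$ and $b_\ell$ inner. These generators satisfy
$$[x_{b_\ell},x_c]=x_{b_{\ell+1}}\in M,\qquad[x_{b_\ell},x_a]\in k[x_c].$$
The first statement uses (R1) when $b_{\ell+1}$ is a leaf. The second is (R3), or the definition of $x_c$ when $\ell=0$. The rule $[uv,w]=u[v,w]+\chi(v,w)[u,w]v$ now gives
$$Mx_c\subseteq x_cM+M,\qquad Mx_a\subseteq x_aM+A(c,b).$$
The first inclusion shows that $A(c,b)=k[x_c]M$. Put $W=A(a,c)A(c,b)=A(a,c)M$. Then $1\in W$ and $Wx_b\subseteq W$, and the second inclusion gives $Wx_a\subseteq W$. So $A(a,b)\subseteq W$. The reverse inclusion is clear. ∎

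**Proof of Theorem 1(b).** Applying Lemma 8 down the tree gives
$$A=A(\beta_1,\beta_2)\,A(\beta_2,\beta_3)\cdots A(\beta_{n-1},\beta_n).$$
By (R1), $[x_{\beta_{i+1}},x_{\beta_i}]=0$, so $A(\beta_i,\beta_{i+1})=k[x_{\beta_i}]\,k[x_{\beta_{i+1}}]$. By (R2), the monomials in (a) therefore span $A$. They map to a basis of $B$, so $A\to B$ is an isomorphism. ∎

## 7. The 22 families: proof of Theorem 2

It remains to check (C). By definition,
$$s_0=s_n=q_{11},\qquad s_1=q_{22},\qquad r_1=q_{12}q_{21}.\tag{12}$$
Equation (1) gives the recursion
$$s_{i+1}=s_{i-1}\,(s_i^{m_i}r_i)^{m_i},\qquad r_{i+1}=s_i^{-2m_i}r_i^{-1}.\tag{13}$$

The tables below have one row for each alternative in (T1)–(T22). Each row lists all the pairs $(s_i,r_i)$, computed from (13). By (12) it also states the hypothesis: the first pair is $(q_{22},q_{12}q_{21})$, and the last pair begins with $q_{11}$.

A tree is recorded by the string $m_1\dots m_n$, which determines its roots by (1). For example, $21312$ gives $(0,1),(1,2),(1,1),(2,1),(1,0)$. In the pictures of [H1], the $m_i$ count the inner nodes on the paths between consecutive leaves, with $*$ placed before the first leaf and after the last.

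**Families with a parameter.** Here $t,t'$ are roots of unity different from $1$, and $\omega$ has order $3$. An exponent on a square bracket means repetition.

| Tree | $m_1\dots m_n$ | $(s_i,r_i)$ | Restriction |
|---|---|---|---|
| T1 | 00 | $(t,1)\,(t',1)$ | |
| T2 | 111 | $[(t^{-1},t)]^3$ | |
| T2 | 111 | $(t^{-1},t)\,(-1,t)\,(-1,t^{-1})$ | |
| T2 | 111 | $(-1,t)\,(-1,t^{-1})\,(t^{-1},t)$ | |
| T2 | 111 | $(-1,t)\,(t,t^{-1})\,(-1,t^{-1})$ | |
| T3 | 1212 | $[(t^2,t^{-2})\,(t,t^{-2})]^2$ | $t^2\ne1$ |
| T3 | 1212 | $(-1,t^{-2})\,(-t^{-1},t^2)\,(-1,t^2)\,(t,t^{-2})$ | $t^2\ne1$ |
| T3 | 1212 | $(t,t^{-1})\,(\omega,t^{-1})\,(\omega t^{-1},\omega^2t)\,(\omega,\omega^2t)$ | $t^3\ne1$ |
| T8 | 131313 | $[(t^3,t^{-3})\,(t,t^{-3})]^3$ | $t^2\ne1,\ t^3\ne1$ |

**The remaining cases.** Here $\zeta$ is any root of unity of order $g$, so $-1=\zeta^{g/2}$. The entry $(e,f)$ stands for $(\zeta^e,\zeta^f)$. Where [H1] uses a parameter of order $3$, $9$ or $5$ (in T3, T9 and T11), we write it as $\zeta^2$ with $\zeta\in k$ of twice that order.

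| Tree | $m_1\dots m_n$ | $g$ | Exponents of $(s_i,r_i)$ |
|---|---|---|---|
| T3 | 1212 | 6 | (3,5) (4,1) (3,1) (2,5) |
| T4 | 21312 | 12 | (8,9) (6,7) (9,5) (6,1) (4,11) |
| T4 | 21312 | 12 | (8,1) (6,3) (5,9) (6,9) (8,3) |
| T5 | 13122 | 12 | (6,1) (3,11) (6,7) (4,5) (8,3) |
| T5 | 13122 | 12 | (6,9) (7,3) (6,3) (4,9) (4,11) |
| T6 | 214122 | 18 | (12,16) (9,8) (11,10) (9,10) (12,8) (1,16) |
| T7 | 12213 | 12 | (6,9) (4,3) (4,5) (6,3) (1,9) |
| T7 | 12213 | 12 | (6,1) (4,11) (8,9) (6,7) (9,5) |
| T8 | 131313 | 8 | (4,1) (2,7) (3,5) (2,5) (4,7) (5,1) |
| T8 | 131313 | 8 | (4,1) (3,7) (4,7) (6,1) (5,3) (6,3) |
| T8 | 131313 | 8 | (7,1) (2,1) (4,3) (1,5) (4,5) (2,3) |
| T9 | 141222 | 18 | (9,2) (5,16) (9,16) (12,2) (7,4) (12,4) |
| T10 | 21512313 | 24 | (16,1) (12,7) (11,17) (12,17) (16,7) (18,1) (13,11) (18,11) |
| T11 | 14131413 | 10 | [(5,4) (1,6) (5,6) (2,4)]² |
| T11 | 14131413 | 20 | (10,17) (8,3) (10,13) (11,7) (10,7) (8,13) (10,3) (1,17) |
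| T12 | 21414123 | 30 | (20,27) (15,13) (18,17) (11,19) (18,19) (15,17) (20,13) (1,27) |
| T13 | 13215123 | 24 | (23,1) (6,1) (8,11) (12,5) (1,19) (12,19) (8,5) (6,11) |
| T14 | 122214 | 18 | (9,14) (6,4) (5,8) (6,8) (9,4) (1,14) |
| T15 | 14123214 | 30 | (29,1) (12,1) (15,23) (20,7) (19,3) (20,3) (15,7) (12,23) |
| T16 | 13141314 | 10 | [(5,6) (2,4) (5,4) (1,6)]² |
| T16 | 13141314 | 20 | (10,1) (7,19) (10,19) (16,1) (10,11) (17,9) (10,9) (16,11) |
| T17 | 15123132 | 24 | (12,1) (5,23) (12,23) (16,1) (6,7) (19,5) (6,5) (16,7) |
| T18 | 14141232 | 30 | (15,1) (6,29) (17,13) (6,13) (15,29) (20,1) (7,9) (20,9) |
| T19 | [1513]³ | 14 | [(7,11) (5,3) (7,3) (1,11)]³ |
| T20 | 12321414 | 30 | (15,1) (10,29) (23,21) (10,21) (15,29) (24,1) (13,17) (24,17) |
| T21 | 12313215 | 24 | (12,19) (8,5) (6,11) (23,1) (6,1) (8,11) (12,5) (1,19) |
| T22 | [1315]³ | 14 | [(7,9) (3,5) (7,5) (1,9)]³ |

In every entry of both tables, $s_i\ne1$ and one of the two alternatives in (2) holds:

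* $s_i^{m_i}r_i=1$, and $s_i$ has order greater than $m_i$; or
* $s_i$ has order $m_i+1$, and $r_i^{m_i+1}\ne1$.

For example, in the first T4 row, $m_1=2$, the scalar $s_1=\zeta^8$ has order $3$, and $r_1^3=\zeta^{27}\ne1$. By (13), the next exponents are $4+2(16+9)\equiv6$ and $-32-9\equiv7$ modulo $12$.

Thus (C) holds in every case, and Theorem 2 follows from Theorem 1. ∎
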